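\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\NL}{NL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}
\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}\def\PP{{\mathbb P}}
\def\VV{{\mathbb V}}\def\OO{{\mathcal O}}
\def\cS{{\mathcal S}}\def\cZ{{\mathcal Z}}\def\cC{{\mathcal C}}\def\cU{{\mathcal U}}

\begin{document}

\title[A criterion for general Noether--Lefschetz components]{A numerical criterion for the existence and density of general components of the Noether--Lefschetz locus on normal threefolds}
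\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $\QQ$-factorial projective threefold with rational singularities, let $H$ be very ample and let $d\ge2$. We prove that the Noether--Lefschetz locus of $|dH|$ has components of the expected codimension $p>0$ if and only if $p\le\dim|dH|-\dim\Aut(X,H)$, and that these components are then dense in the natural topology. The main step is a generic local Torelli theorem valid for every $d\ge2$. The criterion is false for $d=1$.
\end{abstract}

\maketitle

\section{Introduction}

A very general surface in a sufficiently positive linear system on a smooth complex projective threefold has the same Picard number as the threefold. The surfaces with larger Picard number form countably many families. Hodge theory predicts a codimension for these families, and those that attain it are called general. In $\PP^3$, general families exist and are dense in every degree $d\ge4$, by work of Ciliberto, Harris, Miranda and Green \cite{CHM}. In this paper we determine when the same holds for the multiples of a very ample line bundle on a threefold with rational singularities.

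We work over $\CC$, and $\rho$ denotes the rank of the N\'eron--Severi group.

\begin{defn}
Let $X$ be a normal, $\QQ$-factorial, irreducible projective threefold with rational singularities, and let $L$ be very ample. As in \cite{BGL}, let $U(L)\subset|L|$ be the set of irreducible normal surfaces with rational singularities, and put
\[\NL(L)=\{S\in U(L):\rho(S)>\rho(X)\},\qquad p(L)=h^0(\omega_X(L))-h^0(\omega_X).\]
A {\bf component} of $\NL(L)$ is an irreducible closed subset of $U(L)$ which is maximal among those whose very general point lies in $\NL(L)$. It is {\bf general} if its codimension is $p(L)$.
\end{defn}

The integer $p(L)$ is the number of equations expressing that a vanishing cohomology class has type $(1,1)$. It is positive exactly when $H^0(\omega_X(L))\ne0$.

Bruzzo, Grassi and Lopez \cite[Thm.~1]{BGL} proved that $\NL(dH)$ has a general component when $H$ is very ample, $d\ge2$, and
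\begin{itemize}
\item[(i)] $H^i(\OO_X)=0$ for $i>0$; \quad (ii) $H^1(H)=0$; \quad (iii) $H^0(\omega_X(H))=0$;
\item[(iv)] $\omega_X(dH)$ is globally generated.
\end{itemize}
We replace these four hypotheses by a necessary and sufficient condition. Let $\Aut(X,H)$ be the linear algebraic group of automorphisms of $X$ preserving the class of $H$.

\begin{bthm}\label{main}
Let $X$ be a normal, $\QQ$-factorial, irreducible projective threefold with rational singularities. Let $H$ be very ample, and let $L=dH$ with $d\ge2$ and $p(L)>0$. The following are equivalent:
\begin{itemize}
\item[(a)] $\NL(L)$ has a general component;
\item[(b)] the union of the general components is dense in $U(L)$ in the natural topology;
\item[(c)] $h^0(\omega_X(L))-h^0(\omega_X)\le\dim|L|-\dim\Aut(X,H)$.
\end{itemize}
\end{bthm}

The range $d\ge2$ is optimal, even for smooth $X$ (Example \ref{done}). We do not give a criterion for $d=1$. Condition (c) is usually easy to check:

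\begin{bcor}\label{cor}
In the situation of Theorem \ref{main}, the general components are dense in each of the following cases:
\begin{itemize}
\item[(1)] conditions {\rm(i)--(iii)} hold;
\item[(2)] $X$ is toric;
\item[(3)] $\omega_X\simeq\OO_X$;
\item[(4)] $K_X\cdot H^2<0$ and $d$ is large.
\end{itemize}
If $K_X\cdot H^2>0$ and $d$ is large, there is no general component.
\end{bcor}

Theorem \ref{main} rests on the following Torelli theorem, which does not need $\QQ$-factoriality.

\begin{bthm}\label{torelli}
Let $X$ be a normal irreducible projective threefold with rational singularities. Let $H$ be very ample, and let $L=dH$ with $d\ge2$ and $H^0(\omega_X(L))\ne0$. Then the period map for the second cohomology of the surfaces in $|L|$ has generic rank $\dim|L|-\dim\Aut(X,H)$.
\end{bthm}

For smooth $X$ and sufficiently ample $L$, local Torelli is due to Green \cite{Gr}. Voisin \cite{Vo} proved density of the Noether--Lefschetz locus for suitable systems of large degree on uniruled and Calabi--Yau threefolds. Khelifa--Urbanik \cite{KU} and Eterovi\'c--Scanlon \cite{ES} deduced density of Hodge loci from the Ax--Schanuel theorem. With these methods, Baldi--Klingler--Ullmo \cite[\S4]{BKU} obtained dense general components on smooth threefolds, assuming large monodromy and a lower bound for the rank of the period map. Mason \cite{Ma} checked these assumptions on smooth Fano and Calabi--Yau threefolds for $d\gg0$. Our Proposition \ref{density} is an adaptation of this criterion. What is new here is that we compute the monodromy and the rank for all $X$ and all $d\ge2$.

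Theorem \ref{torelli} is also related to the maximal variation problem \cite{Be}, which concerns the moduli map rather than the period map. The last assertion of Proposition \ref{lift} uses an idea close to that of Bricalli--Pirola \cite{BP}.

\section{Examples}

Write $p=p(L)$ and $a=\dim\Aut(X,H)$. Vanishing and duality give $h^0(\omega_X(L))=-\chi(-L)$. Hence, by Riemann--Roch, for $L=dH$ and any $d\ge1$,
\begin{equation}\label{RR}
\dim|L|-p=-\tfrac12d^2K_X\cdot H^2+2\chi(\OO_X)+h^0(\omega_X)-1+h^1(L)-h^2(L)+h^3(L).
\end{equation}

\begin{ex}
Let $X$ be smooth with $\omega_X$ torsion. Then $a=0$, and \eqref{RR} equals $h^0(\omega_X)-1$. So, for each $d\ge2$, general components exist if and only if $\omega_X$ is trivial. They are then points.
\end{ex}

\begin{ex}
Let $X=\PP^1\times T$, where $T\subset\PP^3$ is a smooth quintic or sextic, and let $H=\OO(1)\boxtimes\OO(1)$. Here $a=3$, conditions (ii)--(iv) hold, and (i) fails. For $d\ge2$, the number \eqref{RR} is $9$ for the quintic and is negative for the sextic. So general components are dense in the first case and do not exist in the second.
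\end{ex}

\begin{ex}\label{done}
Theorem \ref{main} fails for $d=1$. Let $R$ be a curve of genus $24$, let $r\in R$, and let $M$ be a general line bundle of degree $29$, so that $M$ and $M(-r)$ are nonspecial and very ample. Let $X$ be the blow-up of $\PP^2\times R$ at a point $\xi$ over $r$, with exceptional divisor $E$. The bundle $L=(\OO(3)\boxtimes M)(-E)$ is very ample, because no trisecant line passes through $\xi$. We have $\dim|L|=58$, $a=6$ and $p=52$, so (c) holds.

Every $S\in U(L)$ is the blow-up of a surface $S'\subset\PP^2\times R$ at the smooth point $\xi$. The $PGL_3$-translates of $S'$ passing through $\xi$ form a family of dimension at least $7$. Near $S'$, their strict transforms all have Picard number $\rho(S)$. Thus every component of $\NL(L)$ has codimension at most $51$.
\end{ex}

\section{Monodromy and codimension of components}

From now on $X,H,L$ are as in Theorem \ref{torelli}. Fix a resolution $Y\to X$ which is an isomorphism over the smooth locus, and use the same letters for line bundles and their pull-backs. Put
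\[V_k=H^0(kH),\qquad W=H^0(K_Y+L)=H^0(\omega_X(L))\neq0.\]
For $s\in V_d$, we denote its zero divisors by $S\subset Y$ and $S_X\subset X$. We use Kawamata--Viehweg vanishing without comment. Singular cohomology has rational coefficients, $\Gr_k$ refers to the weight filtration, and Tate twists are omitted when harmless.

\begin{rem}
We shall use the following standard facts.
\begin{enumerate}
\item At a very general point of a geometric variation of mixed Hodge structure, the Mumford--Tate group contains the connected algebraic monodromy group as a normal subgroup, and every substructure extends locally to a subvariation \cite{An}.
\item A period map factors as an algebraic map followed by an immersion \cite{BBT}. The monodromy along its fibres is finite.
\item Gysin sequences, and the Leray and long exact sequences over a curve, are compatible with mixed Hodge structures \cite{De,SZ}. Morphisms preserve Deligne's bigrading $I^{i,j}$. On a smooth variety, $F^kH^k$ is the space of logarithmic $k$-forms.
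\item Let $B$ be a smooth affine curve with completion $\bar B$. Then $H^1(B,\CC)=H^1(\bar B,\CC)\oplus I^{1,1}_B$, and an element of $I^{1,1}_B$ is a logarithmic form determined by its residues. For a variation $M$ on $B$ with $F^{n+1}M=0$, the space $F^{n+1}H^1(B,M)$ consists of the logarithmic $1$-forms with values in $F^nM$ \cite{SZ}.
\end{enumerate}
\end{rem}

Let $X'\subset\PP^N$ be normal of dimension $n\in\{2,3\}$, let $Y'$ be a resolution, and let $T\subset Y'$ be a general hyperplane section. The \emph{vanishing cohomology} $\VV(T)\subset H^{n-1}(T)$ is the orthogonal complement of the image of $H^{n-1}(Y')$ and, if $n=3$, of the exceptional curves. Its $(n-1,0)$-part consists of the residues of $H^0(K_{Y'}+T)$. Let $G$ be its connected algebraic monodromy group.

\begin{prop}\label{monodromy}
Suppose that $H^0(K_{Y'}+T)\ne0$.
\begin{itemize}
\item[(a)] The local system $\VV(T)$ is absolutely irreducible, and $G$ has no nonzero invariants.
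\item[(b)] If, for some $k\ge2$, the hyperplane sections include all sums of $k$ members of a very ample system, then $G$ is $SO(\VV(T))$ for $n=3$ and $Sp(\VV(T))$ for $n=2$.
\item[(c)] Suppose $H^1(\OO_X)=0$, and let $C=\{x=f=0\}$ with $x\in V_1$ and $f\in V_{d-1}$ general. The connected monodromy group of $H^1(C)$ is $Sp(H^1(C))$, whether $x$, $f$ or both vary.
\end{itemize}
\end{prop}

\begin{proof}
(a) By Brylinski \cite{Br}, the Radon transform of a nonconstant simple perverse sheaf on $\PP^N$ has exactly one nonconstant simple constituent. Apply this to the intersection complex of $X'$. Semisimplicity and the invariant cycle theorem then give the irreducibility. If $G$ had invariants it would be trivial. The Hodge decomposition would then be monodromy invariant, contradicting irreducibility.

(b) The effective divisor $K_{Y'}+T$ would have negative degree on a covering family of lines, so there is no such family. Hence the dual variety of $X'$ is a hypersurface. Its general point is a section with one node, at a general point $\xi$. The vanishing cycle $\delta$ pairs nontrivially with the residue of a form not vanishing at $\xi$. So $\delta\in\VV(T)$, and the local monodromy is a pseudo-reflection.

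Call \emph{blocks} the $G$-isotypic components of $\VV(T)_\CC$. They are permuted transitively and have dimension at least $2$. So the pseudo-reflection preserves each of them, and $\delta$ lies in one. Suppose there is only one block $A\otimes A'$, with $A$ simple and $A'$ trivial. The pseudo-reflection normalizes $G$, so it is a tensor product, which forces $\dim A'=1$. An irreducible semisimple Lie algebra normalized by a pseudo-reflection is $\mathfrak{sl}$, $\mathfrak{so}$ or $\mathfrak{sp}$ \cite[Thm.~1.4]{Ka}. It therefore suffices to show that there is one block.

Let $\Delta$ be the union of the duals of the Whitney strata in $\Sing X'$. The blocks form a connected \'etale cover of the complement of $\Delta$. The block containing $\delta$ is a section of this cover over the linear space $\Lambda$ of hyperplanes tangent at $\xi$. By Zariski's theorem, the cover is trivial if a line in $\Lambda$ is transversal to $\Delta$.

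Embed $X'$ by the given very ample system and project from $\xi$. As $\dim\Sing X'\le n-2$, this projection is birational on $\Sing X'$, contracts none of its tangent lines, and separates each point stratum from the rest of $\Sing X'$. Moreover $\Lambda$ contains all forms of degree $k$ in the coordinates of the projection. So each special member of a general pencil in $\Lambda$ either contains one point stratum or has one simple tangency with a curve stratum, away from the base locus. This is the required transversality.

(c) Each divisorial component of the discriminant in $\PP(V_1)\times\PP(V_{d-1})$ dominates both factors, so the three groups coincide. For $d\ge3$, apply (b) to the surface $x=0$. Now let $d=2$.

Suppose first that $H^0(\omega_X(H))\ne0$, so that $X$ is not covered by lines. A general hyperplane $x$ tangent at a general point $\xi$ cuts the singular curves of $X$ transversally, in points $p_i$. The point $\xi$ lies on no line $p_ip_j$, since otherwise $X$ would be swept out by secants of $\Sing X$. Let $f$ move in a general pencil through $\xi$. This gives a line of singular curves, transversal to the hypersurface of pairs for which $C$ meets $\Sing X$. We conclude as in (b).

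Suppose next that $H^0(\omega_X(H))=0$. Let $Z\subset\PP^m$ be a general hyperplane section of $X$, with singular points $p_i$, and use the notation of (b) with $X'=Z$. If $Z$ is a complete intersection, so is $X$; then $C$ has genus $1$ and there is one block. So assume it is not; in particular $m\ge4$. If $T_\xi Z$ meets no line $p_ip_j$, a general line of $\Lambda$ is transversal to $\Delta$ and we are done.

Otherwise the projection from some line $\ell=p_ip_j$ maps $Z$ onto a curve $R_\ell\subset\PP^{m-2}$, and the fibres are plane curves. There is no second such line $\ell'$. Indeed, $Z$ is not covered by lines, so a general fibre for $\ell'$ would dominate $R_\ell$. This would force $m=4$ and $\ell\cap\ell'=\emptyset$, and $Z$ would be the complete intersection of the cones over $R_\ell$ and $R_{\ell'}$. Since $Z$ is not a cone, $z=T_\xi Z\cap\ell$ is a general point of $\ell$. In the space $z^\vee$ of hyperplanes through $z$, a general line of $\Lambda$ is transversal to $(\Delta\cap z^\vee)_{\rm red}$. So some block is invariant under the monodromy over $z^\vee$. It remains to show that this monodromy is irreducible.

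Projection from $z$ maps $Z$ generically finitely onto the cone over $R_\ell$. Consider the components of a general fibre over $R_\ell$. Each projects from $z$ with full symmetric monodromy, since for an irreducible plane curve this fails for only finitely many centres \cite{PS}. Each has a branch point not shared by the others. So the permutation local system of the projection is the sum of an irreducible one and of the one coming from the Stein factorization $R'\to R_\ell$. The latter contributes $H^1(R')=0$ to $H^1(C)$. The former contributes an irreducible local system, by the argument of (a).
\end{proof}

Let $T,T'$ be polarizable Hodge structures with $\dim T>1$. We say that $T'$ is \emph{independent} of $T$ if the Mumford--Tate group of $T\oplus T'$ has a subgroup acting trivially on $T'$ and absolutely irreducibly on $T$. In that case there is no nonzero morphism between twists of $T$ and $T'$. For example, if $s$ is very general, $H^k(Y)$ is independent of $\VV:=\VV(S)$. The \emph{level} of a Hodge structure is the largest $|i-j|$ with $h^{i,j}\ne0$.

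\begin{lemma}\label{level}
Let $T'$ be simple and independent of $T$, and suppose that their levels add up to at least $2$. If $N$ has level at most $1$, then, up to any twist, all morphisms $T\otimes T'\to N$, $T\to N\otimes T'$ and $T'\to N\otimes T$ vanish.
\end{lemma}

\begin{proof}
Every substructure of $T\otimes T'$ has the form $T\otimes T''$. So $T\otimes T'$ is simple of level at least $2$. The other cases follow by duality.
\end{proof}

\begin{lemma}\label{orbits}
Every surface in $U(L)$ has finite stabilizer in $\Aut(X,H)$.
\end{lemma}

\begin{proof}
The surface has geometric genus at least $p>0$, so it is not uniruled. A subgroup $\mathbb G_a$ or $\mathbb G_m$ preserving it must therefore fix it pointwise. In the embedding by $L$, this subgroup fixes a hyperplane pointwise, so its orbits lie on lines. But $X$ has no curve of $L$-degree $1$.
\end{proof}

\begin{prop}\label{density}
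Suppose that $X$ is $\QQ$-factorial and that the period map has generic rank $r\ge p$. Then the general components of $\NL(L)$ are dense.
\end{prop}

\begin{proof}
We work over a Zariski open set on which the surfaces $S$ and their exceptional curves form smooth families. Both $X$ and $S_X$ are $\QQ$-factorial, so $\rho(S_X)-\rho(X)$ is the rank of the group of Hodge classes in $\VV$.

Fix a very general point $s$ and trivialize $\VV$ on a small ball around it. Let $0\ne\lambda\in F^1\VV_s$. The condition $\lambda\in F^1$ has pure codimension $p$ in the compact dual of the period domain. We claim that its preimage $Z_\lambda$ in the ball has codimension $p$ at $s$. If a component had smaller codimension, the Ax--Schanuel theorem \cite[Thm.~1.1]{BT} would place it in a proper weakly special subvariety through $s$. For $p=1$ this is absurd. For $p\ge2$, the group $SO(\VV)$ is almost simple, and the connected monodromy group of this subvariety is a proper normal subgroup, hence trivial. The subvariety then lies in a fibre of the period map, which has codimension $r\ge p$. This proves the claim.

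The space $\PP(F^1\VV_s)$ is compact. So, after shrinking the ball, every nonempty $Z_\lambda$ with $\lambda\ne0$ has pure codimension $p$. These are the fibres of the map from the total space of $F^1$, minus the zero section, to $\VV_\CC$. They have the minimal possible dimension, so this map is open. We finish as in Green's argument \cite[\S5]{CHM}. The image contains a real class of type $(1,1)$, hence a nonzero rational class. Thus $\NL(L)$ meets the ball, and it does so in a countable union of analytic sets of pure codimension $p$. These are branches of algebraic subvarieties, which are general components.
\end{proof}

\section{Constant periods and logarithmic forms}

Let $\Sigma$ be the sheaf of first order differential operators on $H$ over $Y$. It is an extension of $T_Y$ by $\OO_Y\mathbf e$. It acts by derivations on $\bigoplus_k\OO(kH)$, and $\mathbf e$ acts on $\OO(kH)$ as multiplication by $k$. The space $\mathfrak g=H^0(X_{\rm reg},\Sigma)$ is the Lie algebra of linear automorphisms of the cone over $X$, so $\dim\mathfrak g=a+1$.

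For general $s\in V_d$, let $K_s\subset V_d$ be the kernel of the differential of the period map. By Lemma \ref{orbits}, it contains the $(a+1)$-dimensional space $\mathfrak gs$. We must prove equality.

\begin{defn}
A {\bf solution} for $s\in V_d$ consists of $g\in V_d$ and a linear map $D:W\to H^0(\Sigma\otimes\OO(K_Y+L))$ such that $D_\omega(s)=\omega g$ for all $\omega\in W$.
\end{defn}

Solutions have the following meaning. Let $s_t$ be a family of sections over a pointed smooth affine curve $(B,0)$, with $s_0=s$ and $\dot s_0=g$, defining a relative normal crossing divisor $\cS\subset Y\times B$. A \emph{first order lift} of $\omega/s$ is a section $\Omega$ of $\Omega^3_{Y\times B}(\log\cS)|_{t=0}$ restricting to $\omega/s$. Contraction identifies such lifts with twisted logarithmic vector fields $\omega\partial_t-D_\omega$. Here $D_\omega(s)=\omega g$, and this equation fixes the $\mathbf e$-component of $D_\omega$. For a $1$-form $\psi$ we have
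\begin{equation}\label{wedge}
\psi\wedge\Omega=dt\wedge\frac{\psi(\omega\partial_t-D_\omega)}{s}.
\end{equation}
A lift exists exactly when the differential of the mixed period map, in the direction $\partial_t$, kills $\omega/s$. Two lifts differ by $dt\wedge\beta$, with $\beta\in H^0(\Omega^2_Y(\log S))$. If $S$ is smooth then $\beta$ is holomorphic, because $H^1(S)=H^1(Y)$ injects into $H^3(Y)$ under the Gysin map. There is a similar description of lifts of logarithmic $2$-forms on a family of surfaces in $Y$.

\begin{prop}\label{lift}
Let $s$ be very general. Then $g\in K_s$ if and only if $g$ is part of a solution. If $H^0(K_Y)\ne0$, then $K_s=\CC s$.
\end{prop}

\begin{proof}
If $g$ is part of a solution, taking residues shows that $g\in K_s$. Conversely, let $g\in K_s$. Choose $B$ mapping to the fibre of the period map, with $\dot s_0=g$ and with $H^2(S_t)$ a constant local system. By the invariant cycle theorem, the weight $2$ part of $H^2(\cS)$ contains a substructure $\tilde\VV$ mapping isomorphically to $\VV$. The Gysin map
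\[\tilde\VV(-1)\to H^4(Y\times B)=H^4(Y)\oplus\bigl(H^1(B)\otimes H^3(Y)\bigr)\]
vanishes by Lemma \ref{level}. For $\omega\in W$, let $\tilde\omega\in\tilde\VV^{2,0}$ be the form extending $\Res(\omega/s)$. By strictness, $\tilde\omega$ is the residue of a logarithmic $3$-form on $(Y\times B)\setminus\cS$. After adding an element of $H^0(K_Y)$, this form restricts to $\omega/s$. This gives a solution.

Now let $0\ne\alpha\in H^0(K_Y)$. Restriction to $\cS$ gives a morphism from $\ker(H^3(Y)\to H^3(S))$ to $H^1(\bar B)\otimes\VV$, which vanishes by Lemma \ref{level}. It sends $\alpha$ to $\pm dt\wedge\Res(\dot s_t\alpha/s_t)$. Hence $g\alpha=0$ on $S$, and $g\in\CC s$.
\end{proof}

\begin{lemma}\label{fixed}
The system $W$ has no fixed divisor on $X$. Consequently, if $(g,D)$ is a solution for $s$ and $D_\omega(y)/\omega$ is independent of $\omega$ for every $y\in V_1$, then $g\in\mathfrak gs$.
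\end{lemma}

\begin{proof}
Let $Z\subset Y$ be a general member of $|H|$, and let $C\subset Z$ be cut by a general member of $|(d-1)H|$. Then $W$ surjects onto $H^0(K_Z+C)$. If $H^1(\OO_X)=0$, it also surjects onto $H^0(K_C)\ne0$, which has no base points.

Suppose $H^1(\OO_X)\ne0$. Then $C^2\ge5$. This is clear for $d\ge3$, and for $d=2$ the curve $C$ has genus at least $2$ and is not plane. A fixed divisor gives a base point of $K_Z+C$ lying on no exceptional curve. By Reider's theorem \cite{Re}, this point lies on an effective divisor $E$ with $(C\cdot E,E^2)=(0,-1)$ or $(1,0)$. Only the second case is possible. So $d=2$, and $E$ is a line plus exceptional curves. As the singularities are rational, $H^1(\OO_E)=0$. Hence $K_Z\cdot E\le-2$, and the Albanese map contracts $E$. By the Hodge index theorem, $E$ is numerically a positive multiple of the pull-back of an ample class on $\Alb Z$, so it is nef. This contradicts $(K_Z+C)\cdot E<0$.

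For the last assertion, $\theta=D_\omega/\omega$ is a rational section of $\Sigma$ independent of $\omega$. It is regular in codimension one on $X$, so $\theta\in\mathfrak g$, and $g=\theta(s)$.
\end{proof}

\begin{lemma}\label{curve}
Let $\cZ\to B$ be a smooth family of surfaces in $Y$, and let $\cC\subset\cZ$ be a smooth family of curves of positive genus cut by sections of a multiple of $H$. Suppose that $\cC=C\times B$ near $t=0$; in genus $1$, choose this trivialization so that $H|_C$ is constant. Let $\Omega$ be a first order lift of a logarithmic $2$-form on the central fibre $(Z,C)$. Then the residue of $\Omega$ is the pull-back of a form $\eta$ on $C$. Moreover, for every line bundle $A$ on $\cZ$, the derivative $\dot A\in H^1(\OO_C)$ of $A|_{C\times\{t\}}$ is orthogonal to $\eta$.
\end{lemma}

\begin{proof}
Write the residue as $\eta+c\,dt$ with $c\in\CC$. The class $\Omega\cup c_1(A)$ lies in $H^1(K_Z+C)\,dt=0$. Taking its residue gives $c\deg(A|_C)\pm\langle\eta,\dot A\rangle=0$. Take for $A$ the bundle $K_{\cZ/B}+\cC$ in genus at least $2$, and $H$ in genus $1$. Then $\dot A=0$, so $c=0$. Both assertions follow.
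\end{proof}

\section{Regular threefolds}

In this section $H^1(\OO_X)=H^0(K_Y)=0$, and we specialize $s$ to a product. Let $(x,f)\in V_1\times V_{d-1}$ be very general, and put
\[S_1=\{x=0\},\qquad S_2=\{f=0\},\qquad C=S_1\cap S_2\qquad\text{in }Y.\]
The surfaces $S_i$ are regular, and $W$ surjects onto $H^0(K_{S_i}+C)$ and onto $H^0(K_C)\ne0$. By Proposition \ref{monodromy}(c), we have $\End H^1(C)=\QQ$, and each of $H^2(S_1)$, $H^2(S_2)$ and $H^k(Y)$ is independent of $H^1(C)$.

\begin{lemma}\label{constant}
Let $Z$ be $S_1$ or $S_2$, and let $\tau$ be a tangent vector at $(x,f)$. Suppose that every logarithmic $2$-form on $(Z,C)$ has a first order lift in the direction $\tau$. Then there is a curve $B\to V_1\times V_{d-1}$ with derivative $\tau$ at $0$, along which $(C,H|_C)$ and the local system $H^2(Z\setminus C)$ are constant. If the hypothesis holds for both surfaces, one curve works for both.
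\end{lemma}

\begin{proof}
The lifts show that $\tau$ is tangent to the fibre $\Phi$ of the period map of $H^2(Z)\oplus H^1(C)$. After an \'etale base change of $\Phi$, the group $H^2(Z)$ is constant and generators of $\Pic Z$ extend to the family. By Torelli's theorem, we may also trivialize the family of curves as in Lemma \ref{curve}. Restricting the generators to $C$ gives a morphism $\Phi\to(\Pic C)^k$. By Lemma \ref{curve} its differential kills $\tau$. Since our point is general, $\tau$ is tangent to its fibre, and we choose $B$ in this fibre. For two surfaces we impose both sets of conditions.

Restriction from $\cZ$ to $\cC=C\times B$ gives a morphism $H^2(Z)=H^2(\cZ)\to H^1(\bar B)\otimes H^1(C)$. It vanishes on $\NS(Z)$ by construction, and on the transcendental part by Lemma \ref{level}. So every class of degree zero on $C$ lifts to $H^2(\cZ,\cC)$. Hence the local system $H^2(Z,C)$ is constant, and so is its dual $H^2(Z\setminus C)$.
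\end{proof}

\begin{lemma}\label{generate}
Let $Z$ be $S_1$ or $S_2$. A mixed Hodge substructure $N\subset H^2(Z\setminus C)$ which surjects onto $H^1(C)(-1)$ contains $F^2H^2(Z\setminus C)$.
\end{lemma}

\begin{proof}
The annihilator $N^\perp\subset H^2(Z,C)$ injects into $H^2(Z)$. We must show that it has type $(1,1)$. It extends to a subvariation when $C$ moves on the fixed surface $Z$. So a holomorphic form $\alpha\in N^\perp_\CC$ defines a flat section of $H^2(Z,C_t)$. The derivative of this section along a normal field $v$ is $\pm\iota_v\alpha\in H^0(K_{C_t})$. Hence $\alpha=0$.
\end{proof}

\begin{prop}\label{surface}
Let $Z=S_2$, $g_1\in V_1$ and $g_2\in V_{d-1}$. Let $D:W\to H^0(Z,\Sigma\otimes\OO(K_Y+L))$ be linear, with
\begin{equation}\label{exact}
D_\omega(x)=\omega g_1,\qquad D_\omega(f)=\omega g_2
\end{equation}
on $Z$. Then for every $y\in V_1$ there is $z\in V_1$ such that $D_\omega(y)=\omega z$ on $Z$ for all $\omega$.
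\end{prop}

\begin{proof}
By linearity we may take $y$ general. We prove by induction on $k\ge1$, for all such triples $(g_1,g_2,D)$, that there is $z\in V_1$ with
\begin{equation}\label{order}
D_\omega(y)=\omega z+x^kr_\omega,\qquad r_\omega\in H^0(Z,K_Z+(2-k)H).
\end{equation}
This suffices, as the last group vanishes for large $k$.

Let $k=1$. The $D_\omega$ define first order lifts in the direction $(g_1,g_2)$. Choose $B$ as in Lemma \ref{constant}. Then $H^2(\cZ\setminus\cC)=H^2(Z\setminus C)$, so each $\omega|_Z$ extends to a logarithmic form $\Omega_\omega$ on $\cZ\setminus\cC$. This form induces $D_\omega$, because $H^0(\Omega_Z^1(\log C))=0$.

The map $V_1\to H^0(C_t,H)$ is onto. So we can extend $y$ to a family $y_t\in V_1$ which is constant on $C\times B$. Put $C^0=C\setminus\{y=0\}$. Cup product with $\dlog(x_t/y_t)$, followed by the residue along $C^0\times B$, is a morphism
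\[\Psi:H^2(Z\setminus C)\to H^1(B)\otimes H^1(C^0).\]
By \eqref{wedge}, it sends $\omega$ to $\pm dt\wedge b_t(\omega)$, where $b_0(\omega)=(D_\omega(y)-\omega\dot y)/y$ on $C$. The form $b_t(\omega)$ is holomorphic on $C$, since by Lemma \ref{curve} the field $\omega\partial_t-D_\omega$ is tangent to the curves $\{\mathrm{pt}\}\times B$. So $\Psi(\omega)\in H^1(B,\CC)\otimes H^{1,0}(C)$.

If $\omega\in I^{2,0}$, then $\omega|_C=0$, and $\Psi(\omega)=0$ by Lemma \ref{level}. If $\omega\in I^{2,1}$, then $\Psi(\omega)\in I_B^{1,1}\otimes H^{1,0}(C)$. Its residues at the punctures of $B$ are given by endomorphisms of the Hodge structure $H^1(C)$, which are scalars. So $b_0(\omega)=c\,\omega|_C$ with $c$ independent of $\omega$, and $z=\dot y+cy$ satisfies \eqref{order}.

Now assume \eqref{order} for $k$. Equations \eqref{exact} and \eqref{order} are linear, and $(x,f)$ is very general. So the data $g_i,D,z,r$ extend holomorphically to the pairs $(x+\epsilon y,f)$. Denote derivatives at $\epsilon=0$ by upper indices. Then
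\[D_\omega^{(k)}(x)+kD_\omega^{(k-1)}(y)=\omega g_1^{(k)},\qquad D^{(k-1)}_\omega(y)=\omega z^{(k-1)}+x\sigma_\omega,\]
where $\sigma_\omega\equiv k!\,y^{k-1}r_\omega$ modulo $x$. Put $D^\sharp_\omega=D_\omega^{(k)}+k\sigma_\omega\mathbf e$. On $Z$ we get
\begin{gather*}
D_\omega^\sharp(x)=\omega\,(g_1^{(k)}-kz^{(k-1)}),\qquad D_\omega^\sharp(f)=\omega g_2^{(k)},\\
D_\omega^\sharp(y)\equiv\omega z^{(k)}+(k+1)!\,y^kr_\omega\pmod x.
\end{gather*}
So $D^\sharp$ satisfies equations of the form \eqref{exact}, and the case $k=1$ applies to it. Hence $r_\omega|_C=\omega r$ for a rational section $r$ of $(1-k)H|_C$ independent of $\omega$. This section is regular, since $K_C$ has no base points. If $k\ge2$ it vanishes. If $k=1$ it is a constant, and we replace $z$ by $z+rx$. This proves \eqref{order} for $k+1$.
\end{proof}

\begin{prop}\label{separate}
Let $(g,D)$ be a solution for $s_0=xf$. Then one can write $g=fg_1+xg_2$, and change $D$, so that \eqref{exact} holds on all of $Y$.
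\end{prop}

\begin{proof}
The equation $\omega g=fD_\omega(x)+xD_\omega(f)$ shows that $g$ vanishes on $C$. As $H^1(\OO_Y)=0$, we can write $g=fg_1+xg_2$. Then
\[D_\omega(x)=\omega g_1+x\,b(\omega),\qquad D_\omega(f)=\omega g_2-f\,b(\omega)\]
for some $b\in\End W$. It suffices to make $b$ a scalar, since a scalar can be absorbed in $g_1$ and $g_2$. The fields $\omega\partial_t-D_\omega$ give first order lifts on both surfaces. Choose $B$ as in Lemma \ref{constant}. Let $\cU\subset Y\times B$ be the complement of $\{x_tf_t=0\}$. On $\cU$ we have the unit $u=x_t^{d-1}/f_t$.

\emph{Step 1.} Let $M=H^3(Y\setminus(S_1\cup S_2))$. It has weights $3,4,5$, and $\Gr_5M=H^1(C)(-2)$. Let $M_3$ be the image of $H^3(Y)$. Residues embed $M/M_3$ in $\bigoplus_iH^2(S_i\setminus C)(-1)$, so $M/M_3$ is constant on $B$. Put
\[\bar M=M/\bigl(M_3+\dlog u\cup H^2(Y)\bigr).\]
Then $F^3\bar M=W/W_0$, where $W_0=s_0\dlog u\wedge H^0(\Omega^2_Y)$.

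We claim that a substructure of $\bar M$ which surjects onto $\Gr_5$ contains $F^3\bar M$. Let $N$ be its preimage in $M$. By Lemma \ref{generate}, the projection of $\Gr_4N$ to $\VV(S_i)$ contains $\VV(S_i)^{2,0}$. If the latter is nonzero, the connected monodromy group obtained by moving only $S_i$ has no invariants in $\VV(S_i)$, by Proposition \ref{monodromy}(a). It acts trivially on the remaining summands of $H^2(S_1)\oplus H^2(S_2)$. So $\Gr_4N$ itself contains both spaces $\VV(S_i)^{2,0}$. Together with $W_0$ they span the $(3,1)$-part of $\Gr_4M$. This proves the claim.

\emph{Step 2.} The connecting morphism $M/M_3\to H^1(B)\otimes M_3$ vanishes on $\Gr_5$, by independence. Also $H^2(Y\setminus(S_1\cup S_2))$ is a quotient of $H^2(Y)$. By the Leray sequence, $H^3(\cU)$ therefore has weights at most $5$, and $\Gr_5H^3(\cU)=H^1(C)(-2)$. Moreover, each simple summand of $\Gr_4H^3(\cU)$ occurs in $H^2(S_1)$, $H^2(S_2)$ or $H^2(Y)$.

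Let $A\subset H^3(\cU)$ consist of the classes whose product with $\dlog u$ vanishes on the fibres. It contains $F^3H^3(\cU)$, so it has the same $\Gr_5$. Restriction and cup product with $\dlog u$ give morphisms
\[\pi:A\to\bar M,\qquad\Psi:A\to H^1(B)\otimes\bar M(1).\]
At each puncture $j$ of $B$, the residue $\Psi_j:A\to\bar M$ agrees on $\Gr_5$ with $c_j\pi$, for some $c_j\in\QQ$. Let $\gamma\in I^{1,1}_B$ have residues $c_j$, and put $A'=\bigcap_j\ker(\Psi_j-c_j\pi)$. By Step 1, $\pi(A')\supset F^3\bar M$.

For $\Omega\in I^{3,2}A'\oplus I^{3,1}A'$ we have $\Psi(\Omega)=\gamma\otimes\pi(\Omega)$. Indeed, the components in $I^{1,1}_B\otimes\bar M$ agree by the definition of $A'$. By type, the only other possible component comes from the morphism $\Gr_4A'\to H^1(\bar B)\otimes H^1(C)(-1)$, applied to a class of type $(3,1)$. It vanishes by Lemma \ref{level}.

\emph{Step 3.} By Step 2, every element of $W/W_0$ lifts to a logarithmic $3$-form $\Omega$ on $\cU$ such that, at $t=0$, the form $(\dlog u-\gamma)\wedge\Omega$ lies in $dt\wedge\dlog u\wedge H^0(\Omega_Y^2)$. Adding a term $dt\wedge\beta$, we get a first order lift with
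\[(\dlog u-\gamma)\wedge\Omega=0.\]
The elements of $W_0$ have such lifts too, namely $(\dlog u-\gamma)\wedge\beta$. Let $D$ be the corresponding solution. By \eqref{wedge}, $d\cdot b(\omega)=-\gamma(\partial_t)\,\omega$, so $b$ is a scalar.
\end{proof}

\begin{prop}\label{regular}
For general $s$ we have $\dim K_s\le a+1$.
\end{prop}

\begin{proof}
Let $(g,D)$ be a solution for $s_0=xf$, normalized as in Proposition \ref{separate}. For $\lambda\in\CC$,
\[D_\omega(f+\lambda x^{d-1})=\omega\,\bigl(g_2+(d-1)\lambda x^{d-2}g_1\bigr).\]
So Proposition \ref{surface} applies on the surface $f+\lambda x^{d-1}=0$ for very general $\lambda$. These surfaces are Zariski dense in $Y$. Hence $D_\omega(y)/\omega$ is independent of $\omega$, and $g\in\mathfrak gs_0$ by Lemma \ref{fixed}.

Consider the evaluation map $J_s:H^0(\Sigma\otimes\OO(K_Y+L))\to H^0(K_Y+2L)$ at $s$. Its kernel is $H^0(\Omega_Y^2(\log S))$, which equals $H^0(\Omega^2_Y)$ both for general $s$ and for $s=s_0$. So $J_s$ has constant rank near $s_0$, and the dimension of $\{g:gW\subset\operatorname{Im}J_s\}$ is upper semicontinuous there. At $s_0$ this space lies in $\mathfrak gs_0$. At very general $s$ it is $K_s$, by Proposition \ref{lift}.
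\end{proof}

\section{Irregular threefolds}

In this section $H^1(\OO_X)\ne0$, $H^0(K_Y)=0$ and $p\ge2$. We fix a very general $s$. Holomorphic $1$-forms take the place of $\dlog u$, so no specialization is needed. We use the forms $\tilde\omega$ from the proof of Proposition \ref{lift}.

\begin{lemma}\label{vertical}
For every solution and every $\varphi\in H^0(\Omega^1_Y)$ we have $\varphi(D_\omega)=0$.
\end{lemma}

\begin{proof}
Let $\Phi$ be an \'etale neighbourhood of $s$ in the fibre of the period map, on which $H^2(S)$ is constant. Define $\tilde\VV$ over $\Phi$ as before. Cup product and the Leray filtration give a morphism $H^1(Y)\otimes\VV\to H^1(\bar\Phi)\otimes\VV$, where $\bar\Phi$ is a smooth completion. The two nontrivial $SO(\VV)$-summands of $\VV^*\otimes\VV$ are absolutely irreducible of level at least $2$. By Lemma \ref{level}, our morphism is therefore $c\otimes\mathrm{id}$, for a morphism $c:H^1(Y)\to H^1(\bar\Phi)$.

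Over a curve in $\Phi$ this reads $\varphi\wedge\tilde\omega=c(\varphi)\wedge\tilde\omega$. Since $W$ injects into $H^0(K_S)$, we get $\varphi(D_\omega)=-c(\varphi)(g)\,\omega$. This holds for every solution, because $\varphi\wedge H^0(\Omega_Y^2)\subset H^0(K_Y)=0$.

The formula shows that $c(\varphi)$ is the restriction of a single algebraic relative $1$-form on the fibration given by the period map. So $c$ varies continuously with the fibre. It is rational on very general fibres, hence locally constant and monodromy invariant. By the invariant cycle theorem, $c(\varphi)$ comes from $H^1$ of a smooth projective model of $V_d$, which is zero.
\end{proof}

\begin{lemma}\label{isotrivial}
Let $g\in K_s$. The curve $B$ in Proposition \ref{lift} can be chosen so that the polarized family $(S_{X,t},H)$ is trivial and each $\tilde\omega$ is pulled back from $S$.
\end{lemma}

\begin{proof}
We first show that the vector field $\partial_t-D_\omega/\omega$, which spans the kernel of $\tilde\omega$ on $\cS$, does not depend on $\omega$. It suffices to check this on very general fibres, such as $S$. If the Albanese image of $Y$ has dimension at least $2$, it follows from Lemma \ref{vertical}.

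Otherwise, let $Z$ be a very general fibre of the Albanese fibration, and put $C_t=S_t\cap Z$. By Lemma \ref{vertical}, $D_\omega$ is tangent to $Z$, and $\tilde\omega=\varphi\wedge\eta_\omega$ along the surface swept out by the $C_t$. Here $\eta_\omega$ is a holomorphic $1$-form on a completion of that surface. For general $\omega$, its restriction to $C_0$ is a nonzero class in $\VV(C_0)_\CC$, invariant under the monodromy along $B$. The Hodge structure $\VV(C_0)$ is simple by Proposition \ref{monodromy}(b), so all of it is invariant. Thus $H^1(C_t)$ is constant, and the family $C_t$ is locally trivial by Torelli's theorem. By Lemma \ref{curve}, our vector field is the trivializing field along $C_0$, for every $\omega$.

By Lemma \ref{fixed}, this vector field is regular in codimension one on the normal variety $\bigcup_t S_{X,t}\times\{t\}$. It is therefore regular. Its flow gives isomorphisms $j_t:S_X\to S_{X,t}$ for small $t$. They commute with the maps to $\Alb Y$, by Lemma \ref{vertical}. Write $j_t^*H=H+P_t$ with $P_t\in\Pic^0S$. The cycle $(j_t^*H)^2$ has the same sum in $\Alb Y$ as $H^2\cdot S_t$, and this sum does not depend on $t$. The sum of $P_t^2$ is zero, and $P\mapsto\mathrm{sum}(H\cdot P)$ is an isogeny. Hence $P_t=0$.

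So the polarized family becomes trivial after an \'etale base change. The difference between $\tilde\omega$ and the pull-back of its restriction to $S$ comes from a morphism $\VV\to H^1(\bar B)\otimes H^1(S)$. This morphism vanishes by Lemma \ref{level}.
\end{proof}

\begin{lemma}\label{onS}
Every $g\in K_s$ is part of a solution such that $D_\omega(y)\equiv\omega\,\Theta y$ modulo $s$, for all $\omega\in W$ and $y\in V_1$, with $\Theta\in\End V_1$.
\end{lemma}

\begin{proof}
Take $B$ as in Lemma \ref{isotrivial}. Since $V_1=H^0(S_X,H)$, each $y\in V_1$ extends to a family $y_t$ which is constant in the trivialization. Let $A$ be the preimage of $\tilde\VV(-1)$ in $H^3((Y\times B)\setminus\cS)$. Choose a summand of $\Gr_4A$ mapping isomorphically to $\tilde\VV(-1)$, and lift its $(3,1)$-part to $I^{3,1}A$. This gives logarithmic forms $\Omega_\omega$, and hence a solution $D$.

On $S$, the form $b_0(\omega)=(D_\omega(y)-\omega\dot y)/y$ does not depend on $y$, by Lemma \ref{isotrivial}. So it is holomorphic. Let $S^0$ be the smooth locus of $S_X\setminus\{y=0\}$. Cup product with $\dlog(s_t/y_t^d)$, followed by the residue along $S^0\times B$, gives a morphism $A\to H^1(B)\otimes H^2(S^0)$. By \eqref{wedge}, it sends $\Omega_\omega$ to a fixed nonzero multiple of $dt\wedge b_t(\omega)$. This class has type $(3,1)$, so it lies in $I^{1,1}_B\otimes H^{2,0}(S)$. Its residues at the punctures are given by morphisms $\VV\to\Gr_2H^2(S^0)$. By Proposition \ref{monodromy}(b), these are scalar multiples of the restriction map. Hence $b_0(\omega)=c\,\omega$ on $S$, and we take $\Theta y=\dot y+cy$.
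\end{proof}

\begin{prop}\label{irregular}
We have $K_s=\mathfrak gs$.
\end{prop}

\begin{proof}
Take $(g,D,\Theta)$ as in Lemma \ref{onS} and fix $0\ne y\in V_1$. Write $D_\omega(y)=\omega\,\Theta y+s\,r_\omega$, with $r_\omega\in H^0(K_Y+H)$. Extend these data holomorphically to the sections $s+\epsilon y^d$, and denote derivatives at $\epsilon=0$ by primes. Put $D_\omega^\sharp=D'_\omega+y^{d-1}r_\omega\mathbf e$. Then
\[D_\omega^\sharp(s)=\omega\,(g'-d\,y^{d-1}\Theta y),\qquad D^\sharp_\omega(y)\equiv\omega\,\Theta'y+2y^dr_\omega\pmod s.\]
So $D^\sharp$ is a solution. It differs from one as in Lemma \ref{onS} by terms $dt\wedge\beta$, with $\beta$ holomorphic. Applying \eqref{wedge} with $\psi=\dlog(s/y^d)$, we find $z\in V_1$ and $\beta_\omega\in H^0(\Omega^2_Y)$ such that
\[\omega z+2y^dr_\omega=y\,\beta_\omega\qquad\text{on }S,\text{ for all }\omega.\]
By Lemma \ref{fixed}, $z/y$ is regular on $S_X$, hence equal to a constant $c$. So $\beta_\omega|_S$ is the residue of $(c\,\omega+2y^{d-1}r_\omega)/s$. It lies both in $\VV$ and in the image of $H^2(Y)$, and therefore vanishes. Thus $c\,\omega=-2y^{d-1}r_\omega$ for all $\omega$. As $W$ has no fixed divisor, $c=0$ and $r_\omega=0$. Lemma \ref{fixed} now gives $g\in\mathfrak gs$.
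\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{torelli}}
For very general $s$, the kernel $K_s$ contains $\mathfrak gs$, which has dimension $a+1$. We must show that $\dim K_s\le a+1$. If $H^0(K_Y)\ne0$, this is Proposition \ref{lift}. So suppose $H^0(K_Y)=0$. If $p=1$, it follows from Proposition \ref{lift} and Lemma \ref{fixed}. The remaining cases are Propositions \ref{regular} and \ref{irregular}. Hence the rank is $\dim V_d-(a+1)=\dim|L|-a$. \qed

\subsection{Proof of Theorem \ref{main}}
Clearly (b) implies (a). By maximality, a component of $\NL(L)$ is stable under the identity component of $\Aut(X,H)$. By Lemma \ref{orbits} it has dimension at least $a$, so (a) implies (c). Finally, by Theorem \ref{torelli}, condition (c) says that the period map has generic rank at least $p$. So (c) implies (b) by Proposition \ref{density}. \qed

\subsection{Proof of Corollary \ref{cor}}
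We check condition (c).

(1) Put $h=h^0(H)\ge4$. Conditions (i)--(iii) imply that $\OO_X$ is $2$-regular, so $H^i(kH)=0$ for $i,k>0$. Applying \eqref{RR} to $H$ and to $L$ gives $\dim|L|-p=d^2(h-2)+1$. An element of $\mathfrak g$ is determined by its values on four general sections $x_1,\dots,x_4\in V_1$. So $a+1\le4h$, which settles $d\ge3$. For $d=2$, let $s$ be a general quadric in the $x_i$. Then $\mathfrak gs\subset\sum x_iV_1$, so $a+1\le4h-6$ by Lemma \ref{orbits}. This is the required inequality.

(2) Let $P$ be the polytope of $L$. Then $h^0(L)-p$ is the number of lattice points on the boundary of $P$, and $a-3$ is the number of Demazure roots \cite{Co}. Since $p>0$, there is an interior lattice point $m$. A root $\alpha$ is attached to a facet of $P$. If $k$ is the lattice distance from $m$ to this facet, then $m+k\alpha$ lies in its relative interior. Distinct roots give distinct points. Counting also the vertices, of which there are at least four, we get $h^0(L)-p\ge a+1$.

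(3) Here $p=\dim|L|$, and $a=0$ because $X$ is not uniruled.

Case (4) and the last assertion follow from \eqref{RR} and Serre vanishing. \qed

\end{document}
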